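\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[left=2.3cm,top=2cm,right=2.3cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbf{P}^{T}}
\newcommand{\EE}{\mathbf{E}^{T}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\err}{\mathsf{e}}

\title{On sharp approximation of the local time of planar \\ Brownian motion tilted through a point potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
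\maketitle

\begin{abstract}
Clark and Mian constructed the local time at the origin for planar Brownian motion tilted through a point potential as an $L^1$ limit of occupation integrals of certain radial kernels. We determine, up to constant factors, the $L^p$ distance between this local time and the occupation integral of an arbitrary nonnegative kernel, for every $p\geq 1$ and every initial distribution. We obtain necessary and sufficient conditions for convergence in $L^p$ and in probability. For the usual approximations at scale $\varepsilon$, the error has exact order $\log^{-1/2}\frac{1}{\varepsilon}$ and satisfies a functional central limit theorem and a law of the iterated logarithm. We also show that the local time equals the Hausdorff measure of the zero set for the gauge $\log\log\log\frac1r/\log\frac1r$.
\end{abstract}

\section{Introduction}

In the plane, the formal Schr\"odinger operator $-\frac12\Delta-v\,\delta(x)$ acquires a meaning only after the coupling $v$ is renormalized. The outcome is a family of self-adjoint operators $-\frac12\Delta^{\lambda}$ indexed by a binding energy $\lambda>0$, for which we refer to the monograph~\cite[Ch.\ I.5]{AGHH}. Let $f_t(x,y)$ be the integral kernel of $e^{\frac t2\Delta^{\lambda}}$, and put $F_t(x):=\int_{\R^2}f_t(x,y)dy$. In the article~\cite{CM}, Clark and Mian studied the diffusion $\{X_t\}_{t\in[0,T]}$ with transition densities
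\begin{align}\label{Trans}
d_{s,t}(x,y)\,=\,f_{t-s}(x,y)\,\frac{F_{T-t}(y)}{F_{T-s}(x)}\,.
\end{align}
Unlike planar Brownian motion, this process can reach the origin. Their central result~\cite[Thm.\ 2.9]{CM} is that it has a local time $\LL$ there: for any initial distribution $\mu$,
\begin{align}\label{CMThm}
\lim_{\varepsilon\searrow 0}\,\EE_{\mu}\Big[\sup_{0\leq t\leq T}\big|L^{\varepsilon}_t-\LL_t\big|\Big]\,=\,0\,,\qquad\text{where}\quad L_t^{\varepsilon}\,:=\,\frac{1}{2\varepsilon^2\log^2\frac1\varepsilon}\int_0^t 1_{|X_s|\leq\varepsilon}\,ds\,.
\end{align}
In~\cite[Thm.\ 5.12]{CM} this is extended to suitably normalized nonnegative radial kernels that vanish for $|x|>\varepsilon$ and have height $O(\varepsilon^{-2}\log^{-2}\frac1\varepsilon)$. The same article identifies the law of the inverse of $\LL$ and shows that the zero set of $X$, when nonempty, has log-Hausdorff exponent one. The local time has since served as the intersection time of two paths under the polymer measures~\cite{CM2} associated with the critical 2d stochastic heat flow of Caravenna, Sun, and Zygouras~\cite{CSZ}. In that role it is the correlation kernel of the conditional Gaussian multiplicative chaos of Clark and Tsai~\cite{CT}, who approximate it by rescaled mollifiers. Mian~\cite{Mian} considers other Doob transforms of $f_t$.

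The purpose of this article is to decide which occupation integrals $A^V_t:=\int_0^tV(X_s)ds$ approximate $\LL$, and how well. We attach an explicit measure $\kappa_V$ and potential $u_V$ to the kernel $V$. In the norm used in~(\ref{CMThm}), our main theorem says that
\begin{align}\label{IntroMain}
\EE_{\mu}\Big[\sup_{0\leq t\leq T}\big|A^V_t-\LL_t\big|\Big]\,\asymp\,\big|\kappa_V(\R^2)-1\big|\,+\,\inf\Big\{a>0:\int (u_V\wedge a)\,d\kappa_V\leq a^2\Big\}\,+\,\int u_V\,d\mu
\end{align}
uniformly over all Borel functions $V\geq0$ supported in the unit disc. No symmetry, boundedness, or finiteness of energy is assumed. There is a corresponding estimate in every $L^p$, one more term removes the restriction on the support, and a version for the worst initial distribution allows $V$ to change sign. For the approximation~(\ref{CMThm}) we find the exact size of the error, both in mean and almost surely. No nonnegative kernel of comparable height has an error of smaller order.

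Our starting point is the ground-state diffusion constructed by Chen~\cite{Chen1}. Its radial part was introduced by Donati-Martin and Yor~\cite{DY}, who showed that its inverse local time is a gamma subordinator. The closest results to~(\ref{IntroMain}) that we know of come from the theory of Dirichlet forms. Nishimori, Tomisaki, Tsuchida, and Uemura~\cite{NTTU} and Noda~\cite{Noda} give sufficient conditions for the convergence of positive additive functionals in terms of their Revuz measures. Ooi~\cite{Ooi} proves that convergence of Revuz measures in energy is equivalent to $L^2$ convergence of the functionals when a conservative process starts from its reference measure. He also shows that it suffices for $L^p$ convergence from quasi-every point when $p<2$, and when $p=2$ if the potentials are uniformly bounded. These theorems cover far more general processes than ours, but they do not settle the present question. For $p<2$, which includes the setting of~(\ref{CMThm}), vanishing energy is not necessary, and for $p>2$ it is not sufficient; see Remark~\ref{RemarkExamples}.

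Two further connections should be kept in mind. For radial kernels, the occupation times formula for the radial diffusion is available, as in~\cite[Sec.\ 5.2]{Chen2}, and it ties the problem to the classical theory of one-dimensional local times. This reduction is lost without radial symmetry. Also, Fristedt and Pruitt~\cite{FP} found exact Hausdorff gauges for the ranges of general subordinators, up to a constant factor. The contribution of our Theorem~\ref{ThmHausdorff} is the exact identity for the present process, including the value of the constant.

\section{Model formulation and main results}

Section~\ref{SubModel} introduces the path measures. The two-sided estimates are stated in Section~\ref{SubMain} and the resulting convergence criteria in Section~\ref{SubCriteria}. Sections~\ref{SubAsymp} \&~\ref{SubHaus} contain the results with exact constants.

Throughout, $T,\lambda>0$ are fixed, $\mu$ is a Borel probability measure on $\R^2$, and $\D$ is the closed unit disc. Positive constants $c,C$ may change from line to line, and $a\asymp b$ means $cb\leq a\leq Cb$. Unless we say otherwise, these constants depend only on $T$, $\lambda$, and the exponent $p$.

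\subsection{The path measures and the ground-state diffusion}\label{SubModel}

Let $X$ be the coordinate process on $C([0,\infty),\R^2)$, with filtration $\{\mathscr{F}_t\}$ and shifts $\{\theta_t\}$. Put $\tau:=\inf\{t\geq0:X_t=0\}$, and let $\W_x$ be Wiener measure started from $x$. In terms of $g_t(x):=\frac{1}{2\pi t}e^{-|x|^2/2t}$ and the Volterra function $\nu(a):=\int_0^\infty\frac{a^s}{\Gamma(s+1)}ds$, we have
\begin{align}
f_t(x,y)\,&=\,g_t(x-y)+2\pi\lambda\int_{0<r<s<t}g_r(x)\,\nu'\big(\lambda(s-r)\big)\,g_{t-s}(y)\,ds\,dr\,,\label{Deff}\\
F_t(x)\,&=\,1+2\pi\int_0^tg_r(x)\,\nu\big(\lambda(t-r)\big)\,dr\,.\nonumber
\end{align}
We write $\PP_\mu$ and $\EE_\mu$ for the law and expectation of the continuous Markov process with initial distribution $\mu$ and transition densities~(\ref{Trans}), which are extended to $x=0$ by continuity~\cite[Prop.\ 2.2]{CM}. A subscript $x$ stands for $\mu=\delta_x$.

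The ground state of $-\frac12\Delta^\lambda$ is
\begin{align}\label{DefPsi}
\psi(x)\,:=\,K_0\big(\sqrt{2\lambda}\,|x|\big)\,=\,\pi\int_0^\infty e^{-\lambda t}g_t(x)\,dt\,,
\end{align}
where $K_0$ is the modified Bessel function. It decreases in $|x|$, decays exponentially, and equals $\log\frac1{|x|}+O(1)$ on $\D$. Let $\Q_\mu$ be the law of the time-homogeneous diffusion with transition density
\begin{align}\label{Defq}
q_t(x,y)\,:=\,e^{-\lambda t}f_t(x,y)\frac{\psi(y)}{\psi(x)}\,,\qquad q_t(0,y)\,:=\,\lim_{x\to0}q_t(x,y)\,=\,2\lambda e^{-\lambda t}\psi(y)\int_0^t\nu'(\lambda s)\,g_{t-s}(y)\,ds\,.
\end{align}
We use the symbol $\Q_\mu$ for expectations as well, and $\|\cdot\|_{p,\mu}$ denotes the norm of $L^p(\Q_\mu)$.

\subsection{The distance between an occupation integral and the local time}\label{SubMain}

For a process $Z$ we write $Z^*_t:=\sup_{s\leq t}|Z_s|$. Given a Borel function $V$ on $\R^2$ that is nonnegative or bounded, put
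$$A^V_t\,:=\,\int_0^tV(X_s)\,ds\,,\qquad D^V_t\,:=\,A^V_t-\LL_t\,,\qquad \err_{p,\mu}(V)\,:=\,\EE_\mu\Big[\sup_{0\le t\le T}\big|D^V_t\big|^p\Big]^{\frac1p}\,.$$
Among the Borel functions vanishing outside $\D$, let $\mathcal{V}_+$ be the nonnegative ones and $\mathcal{V}_b$ the bounded ones. For $V$ in either class, define
$$\kappa_V(dy)\,:=\,\frac2\pi\,\psi^2(y)\,V(y)\,dy\,,\qquad G(x,y)\,:=\,\frac{\psi(x-y)}{2\,\psi(x)\,\psi(y)}\,,\qquad \G_Vf(x)\,:=\,\int G(x,y)\,f(y)\,\kappa_V(dy)\,,$$
where $G(0,y):=0$. The \textit{mass}, \textit{potential}, and \textit{energy} of $V$ are
$$m_V\,:=\,\kappa_V(\R^2)\,,\qquad u_V\,:=\,\G_V1\,,\qquad\sigma_V^2\,:=\,2\int u_V\,d\kappa_V\,.$$
We drop the script $V$ when no confusion can arise, and $\|\cdot\|_\infty$ is the supremum over all of $\R^2$. For $p\geq1$, let $\chi_p(a):=a$ when $a\in[0,1]$ and $\chi_p(a):=a^{p-1}$ when $a\in(1,\infty]$. For $V\in\mathcal{V}_+$ we set
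\begin{align*}
N_p(V)\,:=\,\inf\Big\{a>0\,:\,\int\chi_p\Big(\frac{u_V}{a}\Big)\,d\kappa_V\leq a\Big\}\,,\qquad I_{p,\mu}(V)\,:=\,\big\|A^V_\tau\big\|_{p,\mu}\,.
\end{align*}
The following is our main result. It is proved in Section~\ref{SubProofMain}.

\begin{theorem}\label{ThmMain} For each $p\in[1,\infty)$ and each $\mu$, there are positive constants $C=C(T,\lambda,p)$ and $c=c(T,\lambda,p,\mu)$ such that, for every $V\in\mathcal{V}_+$,
$$c\,\Big(|m_V-1|+N_p(V)+I_{p,\mu}(V)\Big)\,\leq\,\err_{p,\mu}(V)\,\leq\,C\,\Big(|m_V-1|+N_p(V)+I_{p,\mu}(V)\Big)\,.$$
The inequalities are understood in $[0,\infty]$.
\end{theorem}

\begin{remark} The three terms measure bias, fluctuation, and the occupation accrued before the first visit to the origin. The last one vanishes when $\mu=\delta_0$. For integer $p$, formula~(\ref{Kac}) below gives $I_{p,\mu}^p(V)=p!\int\G_V^p1\,d\mu$, so the case $p=1$ is~(\ref{IntroMain}). For $p\geq2$ we have $\chi_p(a)\asymp a+a^{p-1}$, and hence $N_p(V)\asymp\sigma_V+\big(\int u_V^{p-1}d\kappa_V\big)^{1/p}$.
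\end{remark}

The next proposition, proved in Section~\ref{SubProofFar}, extends the estimate to all nonnegative kernels. The occupation accrued outside $\D$ simply adds to the error.

\begin{proposition}\label{PropFar} For $p\in[1,\infty)$, any $\mu$, and any Borel function $V:\R^2\to[0,\infty)$,
$$\err_{p,\mu}(V)\,\asymp\,\err_{p,\mu}(V1_{\D})\,+\,\EE_\mu\Big[\big(A_T^{V1_{\D^c}}\big)^p\Big]^{\frac1p}\,.$$
\end{proposition}

If we ask for the error under the worst initial distribution, then positivity can be dropped and the answer no longer depends on $p$. The proof is in Section~\ref{SubProofSigned}.

\begin{theorem}\label{ThmSigned} For $p\in[1,\infty)$ and every $V\in\mathcal{V}_b$,
$$\sup_\mu\,\err_{p,\mu}(V)\,\asymp\,|m_V-1|\,+\,\sigma_V\,+\,\|\G_Vu_V\|_\infty^{1/2}\,.$$
\end{theorem}

\subsection{Necessary and sufficient conditions for convergence}\label{SubCriteria}

Convergence in probability can ignore a part of the kernel that has large mass but is rarely visited. It is governed by the largest mass of a minorant with small potential:
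$$M_\delta(V)\,:=\,\sup\big\{m_{V'}\,:\,0\leq V'\leq V,\ \|u_{V'}\|_\infty\leq\delta\big\}\,,\qquad\delta>0\,.$$
The two results below are proved in Section~\ref{SecCriteria}. We replace the script $V_n$ by $n$.

\begin{theorem}\label{ThmCriteria} Let $\{V_n\}$ be a sequence in $\mathcal{V}_+$, and put $\Xi_n:=\sup_{0\le t\leq T}|A^n_t-\LL_t|$. In (ii) and (iii), suppose that $V_n(x)=0$ for $|x|>\varepsilon_n$, where $\varepsilon_n\to0$.
\begin{enumerate}[(i)]
\item For any given $\mu$ and $p\in[1,\infty)$, we have $\Xi_n\to0$ in $L^p(\PP_\mu)$ if and only if $m_n\to1$, $\int\chi_p(u_n)\,d\kappa_n\to0$, and $I_{p,\mu}(V_n)\to0$.
\item We have $\Xi_n\to0$ in $L^1(\PP_\mu)$ for every $\mu$ if and only if $m_n\to1$, $\sigma_n\to0$, and $\limsup_n\|u_n\|_\infty<\infty$. In that case the convergence holds in $L^p(\PP_\mu)$ for every $\mu$ and every $p\in[1,\infty)$.
\item For any given $\mu$, we have $\Xi_n\to0$ in $\PP_\mu$-probability if and only if $M_\delta(V_n)\to1$ for every $\delta>0$.
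\end{enumerate}
\end{theorem}

\begin{corollary}\label{CorLower} For each $\mu$ there is a $c=c(T,\lambda,\mu)>0$ such that every bounded Borel function $V\geq0$ on $\R^2$ satisfies $\err_{1,\mu}(V)\geq c\,\log^{-1/2}\big(2+\|V\|_\infty\big)$.
\end{corollary}

\begin{remark}\label{RemarkExamples} Write $\ell:=\log\frac1\varepsilon$. The kernels of~\cite[Thm.\ 5.12]{CM} have $m\to1$ and $\|u\|_\infty=O(1/\ell)$, so they satisfy (ii). Much more singular kernels also qualify. Let $W$ have mass $b$ and be constant on a disc of radius $\rho\leq\varepsilon/2$ centered at distance $\varepsilon$ from the origin. On this disc $u_W\asymp K:=b\,\ell^{-2}\log\frac1\rho$, and $u_W\leq CK$ everywhere. Taking $b=1$, we see that $A^W$ converges to $\LL$ in the sense of (ii) exactly when $\log\frac1\rho=o(\ell^2)$.

Next let $b\to0$ and $K\to\infty$, and add $W$ to the kernel $V$ of $L^\varepsilon$. The cross term $\int u_Wd\kappa_V=\int u_Vd\kappa_W$ is $O(b/\ell)$, so (i) shows that $V+W$ gives convergence in $L^p(\PP_0)$ exactly when $bK^{p-1}\to0$. Thus the criteria are distinct for distinct values of $p$.
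\end{remark}

\subsection{Exact asymptotics for rescaled kernels}\label{SubAsymp}

Let $\Phi\geq0$ be a bounded Borel function on $\R^2$ with compact support and integral one, not necessarily radial. Put
\begin{align}\label{DefLPhi}
L^{\Phi,\varepsilon}_t\,:=\,\frac{\pi}{2\varepsilon^2\log^2\frac1\varepsilon}\int_0^t\Phi\Big(\frac{X_s}{\varepsilon}\Big)\,ds\,.
\end{align}
The choice $\Phi=\frac1\pi1_{\D}$ gives the process $L^\varepsilon$ in~(\ref{CMThm}). Let $B$ be a standard one-dimensional Brownian motion independent of $X$. We prove the next theorem in Section~\ref{SecFluct}.

\begin{theorem}\label{ThmAsymp} For any $\mu$, the following hold under $\PP_\mu$ as $\varepsilon\searrow0$.
\begin{enumerate}[(i)]
\item The process $\log^{1/2}(\frac1\varepsilon)\,(L^{\Phi,\varepsilon}-\LL)$ converges stably in law in $C([0,T])$ to $\{B_{\LL_t}\}_{t\in[0,T]}$.
\item For every $p\in[1,\infty)$,
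$$\log^{\frac p2}\Big(\frac1\varepsilon\Big)\,\EE_\mu\Big[\sup_{0\leq t\leq T}\big|L_t^{\Phi,\varepsilon}-\LL_t\big|^p\Big]\ \longrightarrow\ \mathbb{E}\big[(B_1^*)^p\big]\,\EE_\mu\big[\LL_T^{p/2}\big]\,.$$
For $p=1$ the limit is $\sqrt{\pi/2}\;\EE_\mu\big[\sqrt{\LL_T}\,\big]$.
\item Suppose that $a\mapsto\Phi(az)$ is left-continuous on $(0,\infty)$ for each $z$, as holds for continuous $\Phi$ and for $\frac1\pi1_{\D}$. Then, almost surely,
$$\limsup_{\varepsilon\searrow0}\,\bigg(\frac{\log\frac1\varepsilon}{2\log\log\log\frac1\varepsilon}\bigg)^{\frac12}\sup_{0\leq t\leq T}\big|L_t^{\Phi,\varepsilon}-\LL_t\big|\,=\,\sqrt{\LL_T}\,.$$
\end{enumerate}
\end{theorem}

\subsection{The local time as a Hausdorff measure}\label{SubHaus}

Let $\mathscr{O}:=\{t\geq0:X_t=0\}$. For small $r>0$ put $\phi(r):=\log\log\log\frac1r\big/\log\frac1r$, with $\phi(0):=0$. The Hausdorff measure $\mathcal{H}^\phi(S)$ is the limit as $\delta\searrow0$ of the infimum of $\sum_j\phi(\operatorname{diam}S_j)$ over countable covers $\{S_j\}$ of $S$ by sets of diameter at most $\delta$. The theorem below, proved in Section~\ref{SecHaus}, refines the log-Hausdorff exponent found in~\cite[Thm.\ 2.25]{CM}.

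\begin{theorem}\label{ThmHausdorff} For any $\mu$, it holds $\PP_\mu$ almost surely that $\mathcal{H}^\phi\big(\mathscr{O}\cap[0,t]\big)=\LL_t$ for all $t\in[0,T]$.
\end{theorem}

\subsection{Outline of the remaining sections}

\begin{itemize}
\item Section~\ref{SecExc} sets up the excursion theory of $X$ under $\Q_\mu$.
\item Section~\ref{SecTransfer} replaces the time horizon $T$ by one unit of local time, with no loss in the exponent $p$.
\item Section~\ref{SecTwoSided} proves the two-sided estimates. Its key step, Lemma~\ref{LemJensen}, uses the symmetry of $G$ to reverse Jensen's inequality.
\item Sections~\ref{SecCriteria}--\ref{SecHaus} prove the results of Sections~\ref{SubCriteria}--\ref{SubHaus}, in that order.
\item Section~\ref{SecLemmas} contains the proofs of four auxiliary lemmas.
\end{itemize}

\section{Excursions of the ground-state diffusion}\label{SecExc}

The process $\Q_\mu$ and its inverse local time are known from~\cite{Chen1,DY}. To fix all normalizations, we derive the properties that we need from the following results of~\cite{CM}.
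\begin{enumerate}[(a)]
\item For $x\neq0$, we have $\int f_t(x,y)\psi(y)dy=e^{\lambda t}\psi(x)$ \cite[Prop.\ B.1]{CM}.
\item For $t>0$, we have $F_t(x)\sim2\nu(\lambda t)\log\frac1{|x|}$ as $x\to0$ \cite[Prop.\ 8.11]{CM}. Together with the formula for $d_{0,t}(0,y)$ in~\cite[Sec.\ 2.1]{CM}, this gives the limit in~(\ref{Defq}).
\item For $x\neq0$, the restriction of $\PP_x$ to $\{\tau>T\}$ is $\W_x/F_T(x)$ \cite[Thm.\ 2.4]{CM}.
\item We have $\int_0^\infty e^{-sa}\nu'(a)da=1/\log s$ for $s>1$, and $\nu'(a)\sim a^{-1}\log^{-2}\frac1a$ as $a\searrow0$ \cite[Prop.\ 8.2 \& Lem.\ 8.4]{CM}.
\end{enumerate}

\subsection{The change of measure}

The kernel bounds below are proved in Section~\ref{SubLemKernel}.

\begin{lemma}\label{LemKernel} For each $t>0$ there is a $C=C(t,\lambda)$ such that $f_t(x,y)\leq C\psi(x)\psi(y)$ whenever $|x|\wedge|y|\leq2$, and $q_t(x,y)\leq Cq_t(0,y)$ whenever $|y|\leq2$.
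\end{lemma}

By (a), the kernels $q_t(x,\cdot)$ with $x\neq0$ are probability densities satisfying the Chapman-Kolmogorov relation. Lemma~\ref{LemKernel} and dominated convergence extend this to $x=0$. By Scheff\'e's lemma, $x\mapsto q_t(x,\cdot)$ is continuous into $L^1(\R^2)$.

Put $R_t:=F_t/\psi$, with $R_t(0):=2\nu(\lambda t)$. This function increases with $t$, starting from $R_0=1/\psi$. For $t>0$ it is continuous by (b), positive, and divergent at infinity, so $\inf_xR_t(x)>0$. The measures $R_t(x)e^{-\lambda t}\psi(X_t)\,\mathbf{P}^t_x$ on $\mathscr{F}_t$ have transition density $q$, and therefore are consistent as $t$ varies. They define $\Q_x$ on continuous paths. The family $\{\Q_x\}$ is rotation invariant, and it is strong Markov because its semigroup preserves bounded continuous functions. By construction,
\begin{align}\label{Density}
\PP_\mu\,=\,\frac{e^{\lambda T}}{R_T(X_0)\,\psi(X_T)}\,\Q_\mu\quad\text{on }\mathscr{F}_T\,,\qquad\text{and}\qquad R_t(x)\,=\,e^{\lambda t}\,\Q_x\Big[\frac{1}{\psi(X_t)}\Big]\,.
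\end{align}
In particular, $\PP_\mu$ and $\Q_\mu$ are equivalent on $\mathscr{F}_T$. Our theorems concern only the path up to time $T$, so we may use~(\ref{Density}) to define $\PP_\mu$ on the entire $\sigma$-algebra.

By (c), the process killed at the origin is a Doob transform of Brownian motion:
\begin{align}\label{Killed}
\Q_x\,=\,e^{-\lambda t}\,\frac{\psi(X_t)}{\psi(x)}\,\W_x\quad\text{on }\mathscr{F}_t\cap\{t<\tau\}\,,\qquad x\neq0\,.
\end{align}
As usual, this identity extends to stopping times. Combining it with~(\ref{DefPsi}), we obtain for $x\ne0$ and $V\geq0$
\begin{align}\label{Green}
\Q_x[\tau>t]\,=\,\frac{\pi}{\psi(x)}\int_t^\infty e^{-\lambda s}g_s(x)\,ds\,,\qquad \Q_x\big[A^V_\tau\big]\,=\,\int\frac{\psi(x-y)\,\psi(y)}{\pi\,\psi(x)}\,V(y)\,dy\,=\,u_V(x)\,.
\end{align}
Thus $\tau$ is finite, and $\Q_x[e^{-\alpha\tau}]=\psi_\alpha(x)/\psi(x)$, where $\psi_\alpha$ denotes~(\ref{DefPsi}) with $\lambda+\alpha$ in place of $\lambda$. This ratio tends to one as $x\to0$. Hence $\Q_0[e^{-\tau\circ\theta_t}]\to1$ as $t\searrow0$, and the origin is regular for itself. The set $\mathscr{O}$ is Lebesgue null because $X_t$ has a density.

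\subsection{The excursion measure and moment formulas}

We can now apply It\^o's theory; see~\cite[Ch.\ IV]{Bertoin} and~\cite{Blumenthal}. There is a continuous additive functional $\LL$ whose set of increase is $\mathscr{O}$, and it is unique up to a constant factor. Put $\eta_s:=\inf\{t:\LL_t>s\}$, so that $\eta_0=\tau$ and $\mathscr{O}$ is the closure of the range of $\eta$. The excursions $\{e_s\}_{s>0}$, indexed by local time, form a Poisson point process independent of $X_{\cdot\wedge\tau}$. We denote its intensity by $\nn$ and the duration of an excursion by $\zeta$. Under $\nn$, the path is Markovian with the transitions~(\ref{Killed}). The next lemma is proved in Section~\ref{SubLemNorm}.

\begin{lemma}\label{LemNorm} The functional $\LL$ can be normalized so that $\nn[\zeta\in dt]=t^{-1}e^{-\lambda t}dt$ and $\nn[A^V_\zeta]=m_V$ for all $V\in\mathcal{V}_+$.
\end{lemma}

From now on $\LL$ denotes this functional, and we prove all our theorems for it. Part (ii) of Theorem~\ref{ThmAsymp} then shows that it agrees on $[0,T]$ with the limit in~(\ref{CMThm}).

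The addition formula for $K_0$ says that the average of $\psi(x-\cdot)$ over the circle of radius $r$ about the origin is $K_0\big(\sqrt{2\lambda}(|x|\vee r)\big)I_0\big(\sqrt{2\lambda}(|x|\wedge r)\big)$. Consequently,
\begin{align}\label{Circle}
\psi*k\,\leq\,C\,\|k\|_{L^1}\,\psi\qquad\text{for every radial }k\in\mathcal{V}_+\,.
\end{align}
Taking $k=\psi1_{\D}$ shows that $u_V$ is bounded when $V\in\mathcal{V}_b$.

Let $V\in\mathcal{V}_+\cap\mathcal{V}_b$, and let $H(a)=\int_0^aH'(b)db$ with $H'\geq0$. We have the pathwise identity $H(A_\tau)=\int_0^\tau H'(A_\tau-A_t)V(X_t)dt$, and likewise with $\zeta$ in place of $\tau$. The Markov property,~(\ref{Green}), and Lemma~\ref{LemNorm} therefore give
\begin{align}\label{Palm}
\Q_x\big[H(A_\tau)\big]\,=\,\int G(x,y)\,\Q_y\big[H'(A_\tau)\big]\,\kappa(dy)\,,\qquad\nn\big[H(A_\zeta)\big]\,=\,\int\Q_y\big[H'(A_\tau)\big]\,\kappa(dy)\,.
\end{align}
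Taking powers for $H$ yields Kac's moment formulas (compare~\cite{FiP}):
\begin{align}\label{Kac}
\Q_x\big[A_\tau^k\big]\,=\,k!\,\G^k1(x)\,\leq\,k!\,\|u\|_\infty^{k-1}u(x)\,,\qquad\nn\big[A_\zeta^2\big]\,=\,\sigma^2\,,\qquad\nn\big[A_\zeta^k\big]\,\leq\,\frac{k!}{2}\,\|u\|_\infty^{k-2}\sigma^2\quad(k\geq2)\,.
\end{align}
The equalities in~(\ref{Kac}) also hold for signed $V\in\mathcal{V}_b$, since the bounds for $|V|$ justify the same use of Fubini's theorem.

For $V\in\mathcal{V}_b$, the process $Y_s:=\sum_{r\leq s}A_\zeta(e_r)-ms$ is a centered L\'evy process with variance $\sigma^2s$, and
\begin{align}\label{Levy}
D_{\eta_s}\,=\,A_\tau+Y_s+(m-1)\,s\,.
\end{align}
If $V\geq0$, then $D$ is nondecreasing on $[0,\tau]$ and on each excursion interval, so that
\begin{align}\label{SupLevy}
D^*_{\eta_s}\,=\,\sup_{0\le r\leq s}|D_{\eta_r}|\,.
\end{align}

\section{From the time horizon to the local time scale}\label{SecTransfer}

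The density in~(\ref{Density}) is bounded neither above nor away from zero, and H\"older's inequality would change the exponent $p$. We avoid this loss by evaluating the density at stopping times when $X$ is in $\D$. In this section $V\in\mathcal{V}_b$, $p\in[1,\infty)$, and $h:=T/8$.

\begin{lemma}\label{LemTail} For all $x\in\R^2$ and $a>0$,
$$\PP_x\big[D_T^*\geq a\big]\,\leq\,C\,\Q_x\big[D^*_T\geq a\big]\qquad\text{and}\qquad\Q_x\big[D^*_{T/2}\geq a\big]\,\leq\,C\,R_T(x)\,\PP_x\big[D_T^*\geq a\big]\,.$$
\end{lemma}

\begin{proof} Let $\varsigma:=\inf\{t:|D_t|\geq a\}$. Since $D$ is locally constant while $X$ is outside $\D$, we have $X_\varsigma\in\D$ when $\varsigma<\infty$. By~(\ref{Density}) and the strong Markov property,
$$\PP_x[\varsigma\leq T]\,=\,\frac{1}{R_T(x)}\,\Q_x\Big[e^{\lambda\varsigma}\,R_{T-\varsigma}(X_\varsigma)\,1_{\varsigma\leq T}\Big]\,.$$
The first claim follows from $R_{T-\varsigma}(X_\varsigma)\leq\sup_{\D}R_T$ and $\inf R_T>0$. The second follows from $R_{T-\varsigma}(X_\varsigma)\geq\inf R_{T/2}>0$ on $\{\varsigma\leq T/2\}$.
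\end{proof}

The next lemma shows that the error over a short time interval controls the error over complete excursions.

\begin{lemma}\label{LemRestart} Put $\mathsf{d}:=\|D^*_{2h}\|_{p,0}$ and $w(x):=\Q_x[(D_h^*)^p]$. Then
$$\|D^*_{\eta_1}\|_{p,0}\,\leq\,C\,\mathsf{d}\qquad\text{and}\qquad\Q_x\big[(D^*_\tau)^p\big]\,\leq\,C\,\big(\mathsf{d}^p+w(x)\,1_{|x|\leq2}\big)\quad\text{for all }x\in\R^2\,.$$
\end{lemma}

\begin{proof} Let $\varrho$ be the hitting time of the unit circle, and let $\bar w$ be the average of $w$ over this circle. Under $\Q_0$, rotation invariance makes $X_\varrho$ uniform given $\{\varrho\leq h\}$, an event of positive probability. On this event $D_h^*\circ\theta_\varrho\leq2D^*_{2h}$, so $\bar w\leq C\mathsf{d}^p$.

If $|z|=2$, then the harmonic measure of the unit circle seen from $z$ has density at most $3$ with respect to the uniform distribution. Hence~(\ref{Killed}) gives $\Q_z[w(X_\varrho)]\leq C\bar w$, and the strong Markov property extends this to $|z|>2$. Started from such a point, $D$ vanishes until time $\varrho$. It follows that
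\begin{align}\label{wFar}
w(z)\,\leq\,\Q_z\big[w(X_\varrho)\big]\,\leq\,C\,\mathsf{d}^p\,,\qquad|z|\geq2\,.
\end{align}
We also have $\Q_0[w(X_h)]\leq2^p\mathsf{d}^p$. Using Lemma~\ref{LemKernel} on $\{|X_h|\leq2\}$ and~(\ref{wFar}) on its complement, we conclude that $\Q_y[w(X_h)]\leq C\mathsf{d}^p$ for every $y\in\R^2$.

For any stopping time $\rho$, we have $D^*_\rho\leq D_h^*+\sum_{k\geq0}1_{\rho>kh}\,D_h^*\circ\theta_{(k+1)h}$. The Markov property at the times $kh$ now yields
$$\|D^*_\rho\|_{p,x}\,\leq\,w(x)^{\frac1p}+C\,\mathsf{d}\sum_{k\geq0}\Q_x[\rho>kh]^{\frac1p}\,.$$
By Lemma~\ref{LemNorm}, $\eta$ is a gamma subordinator under $\Q_0$, with $\Q_0[\eta_1>t]=e^{-\lambda t}$. This gives the first claim. By~(\ref{Green}), $\Q_x[\tau>t]\leq Ce^{-\lambda t}$ for $|x|\leq2$, which gives the second claim for these $x$. For $|x|>2$, stop the process on the circle of radius $2$ and apply~(\ref{wFar}).
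\end{proof}

\begin{proposition}\label{PropReduce} With constants as in Theorem~\ref{ThmMain}, every $V\in\mathcal{V}_b$ satisfies
$$c\,\big(\|D^*_{\eta_1}\|_{p,0}+\|D_\tau^*\|_{p,\mu}\big)\,\leq\,\err_{p,\mu}(V)\,\leq\,C\,\big(\|D^*_{\eta_1}\|_{p,0}+\|D_\tau^*\|_{p,\mu}\big)\,.$$
\end{proposition}

\begin{proof} We have $D_T^*\leq D_\tau^*+\sum_{k\geq0}1_{\eta_k\leq T}\,D^*_{\eta_1}\circ\theta_{\eta_k}$, and $\Q_\mu[\eta_k\leq T]\leq e^{\lambda T}\Q_0[e^{-\lambda\eta_k}]=e^{\lambda T}2^{-k}$. The strong Markov property and Lemma~\ref{LemTail} give the upper bound.

For the lower bound, the strong Markov property at $\tau$ and Lemma~\ref{LemTail} give
$$\Q_x[\tau\leq2h]\,\mathsf{d}^p\,\leq\,2^p\,\Q_x\big[(D^*_{T/2})^p\big]\,\leq\,C\,R_T(x)\,\EE_x\big[(D_T^*)^p\big]\,.$$
Divide by $R_T(x)$ and integrate against $\mu$. Since $\int\Q_x[\tau\leq2h]R_T(x)^{-1}\mu(dx)>0$, we obtain $c\,\mathsf{d}\leq\err_{p,\mu}(V)$. Lemma~\ref{LemTail} also gives $\int_{|x|\leq2}w\,d\mu\leq C\err_{p,\mu}^p(V)$. Lemma~\ref{LemRestart} completes the proof.
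\end{proof}

\section{The two-sided estimates}\label{SecTwoSided}

\subsection{Proof of Theorem~\ref{ThmMain}}\label{SubProofMain}

By Proposition~\ref{PropReduce}, it remains to estimate the L\'evy process $Y$. Put $\widehat\chi_p(a):=a\chi_p(a)$. The following is a standard type of moment estimate for Poisson integrals; compare Rajput and Rosi\'nski~\cite{RR}. We include a proof in Section~\ref{SubLemPoisson}.

\begin{lemma}\label{LemPoisson} For $V\in\mathcal{V}_+\cap\mathcal{V}_b$, we have $\|Y^*_1\|_{p,0}\asymp\inf\big\{a>0:\nn[\widehat\chi_p(A_\zeta/a)]\leq1\big\}$.
\end{lemma}

The right side involves the whole distribution of $A_\zeta$. The next lemma reduces it to the potential $u(x)=\Q_x[A_\tau]$.

\begin{lemma}\label{LemJensen} For $V\in\mathcal{V}_+\cap\mathcal{V}_b$, we have $\int\Q_x[\chi_p(A_\tau)]\,\kappa(dx)\asymp\int\chi_p(u)\,d\kappa$.
\end{lemma}

\begin{proof} All the integrals below are finite by~(\ref{Kac}). The symmetry of $G$ gives
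\begin{align}\label{Sym}
\int\G f\,d\kappa\,=\,\int u\,f\,d\kappa\,,\qquad f\geq0\,.
\end{align}

\noindent\textit{The case $p\geq2$.} Here $\chi_p$ is convex, so Jensen's inequality gives the lower bound. Put $\gamma:=p-1$ and $v_\gamma(x):=\Q_x[A_\tau^\gamma]$. By~(\ref{Palm}) we have $v_\gamma=\gamma\,\G v_{\gamma-1}$, and $v_{\gamma-1}\leq v_\gamma^{1-1/\gamma}$. Hence~(\ref{Sym}) and H\"older's inequality give
$$\int v_\gamma\,d\kappa\,\leq\,\gamma\int u\,v_\gamma^{1-\frac1\gamma}\,d\kappa\,\leq\,\gamma\,\Big(\int u^\gamma d\kappa\Big)^{\frac1\gamma}\Big(\int v_\gamma\,d\kappa\Big)^{1-\frac1\gamma}\,.$$
Thus $\int v_\gamma d\kappa\leq\gamma^\gamma\int u^\gamma d\kappa$. The upper bound follows because $\chi_p(a)\leq a+a^\gamma\leq2\chi_p(a)$.\vspace{.15cm}

\noindent\textit{The case $1\leq p<2$.} Now $\chi_p$ is concave, and Jensen's inequality gives the upper bound. We can write $\chi_p(a)=\int(a\wedge b)\,\omega(db)$ for the positive measure $\omega:=-\chi_p''$. It therefore suffices to prove that
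$$\int(u\wedge b)\,d\kappa\,\leq\,2\int\Q_x[A_\tau\wedge b]\,\kappa(dx)\,,\qquad b>0\,.$$
Replacing $V$ by $V/b$, we may take $b=1$. The function $v(x):=\Q_x[1-e^{-A_\tau}]$ satisfies $v=\G(1-v)$ by~(\ref{Palm}). Hence~(\ref{Sym}) gives
$$\int v\,d\kappa\,=\,\int u\,(1-v)\,d\kappa\,\geq\,\int(u\wedge1)(1-v)\,d\kappa\,\geq\,\int(u\wedge1)\,d\kappa-\int v\,d\kappa\,.$$
Since $v(x)\leq\Q_x[A_\tau\wedge1]$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}] Suppose first that $V$ is bounded. Since $V\geq0$, we have $\|D_\tau^*\|_{p,\mu}=I_{p,\mu}(V)$. By~(\ref{Levy}) and~(\ref{SupLevy}), $D^*_{\eta_1}=\sup_{s\leq1}|Y_s+(m-1)s|$ under $\Q_0$. Moreover, $|m-1|=|\Q_0[D_{\eta_1}]|\leq\|D^*_{\eta_1}\|_{p,0}$. The triangle inequality then gives
$$\|D^*_{\eta_1}\|_{p,0}\,\asymp\,|m-1|+\|Y_1^*\|_{p,0}\,.$$
We have $\chi_p\leq\widehat\chi_p'\leq(2\vee p)\chi_p$. Applying~(\ref{Palm}) and Lemma~\ref{LemJensen} to the kernel $V/a$, we get
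$$\nn\Big[\widehat\chi_p\Big(\frac{A_\zeta}{a}\Big)\Big]\,\asymp\,\frac1a\int\chi_p\Big(\frac ua\Big)\,d\kappa\,,\qquad a>0\,.$$
Multiplying $a$ by $K\geq1$ divides each side by at least $K$. Thus the values of $a$ at which the two sides fall to one are comparable, and Lemma~\ref{LemPoisson} gives $\|Y_1^*\|_{p,0}\asymp N_p(V)$. Proposition~\ref{PropReduce} now proves the theorem for bounded $V$. The case $V=0$ shows that $\LL_T\in L^p(\PP_\mu)$.

For general $V$, apply the result to $V\wedge k$ and let $k\to\infty$. The quantities $m$, $N_p$, and $I_{p,\mu}$ increase to their values at $V$ by monotone convergence. If $A^V_T\in L^p(\PP_\mu)$, then $\err_{p,\mu}(V\wedge k)\to\err_{p,\mu}(V)$ by dominated convergence. Otherwise $\err_{p,\mu}(V\wedge k)\to\infty=\err_{p,\mu}(V)$, since $D_T^*\geq A_T-\LL_T$ for each of these kernels.
\end{proof}

\subsection{Proof of Proposition~\ref{PropFar}}\label{SubProofFar}

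\begin{proof} Put $W:=V1_{\D^c}$. By the triangle inequality, it suffices to bound the $L^p(\PP_\mu)$-norm of $A_T^W$ by $C\err_{p,\mu}(V)$. Set $\varsigma_0:=0$. After time $\varsigma_k$, wait until $|X|\geq1$, and let $\varsigma_{k+1}$ be the next visit to the origin. Then $A_T^W=\sum_{k\geq0}\xi_k$, where $\xi_k$ is the integral of $W(X)$ over $[\varsigma_k,\varsigma_{k+1}]\cap[0,T]$. Each $\xi_k$ accrues during one interval on which $\LL$ is constant, so $\xi_k\leq2(D^V)_T^*$.

Define $b(t):=\Q_0\big[(A^W_{\varsigma_1\wedge t})^pe^{\lambda t}/\psi(X_t)\big]$ for $t\geq0$, and $b(t):=0$ for $t<0$. This function is nondecreasing, because $R_s\geq1/\psi$ makes $e^{\lambda t}/\psi(X_t)$ a submartingale. For $k\geq1$, formula~(\ref{Density}) and the strong Markov property give
\begin{align*}
\EE_x[\xi_k^p]\,=\,\frac{\Q_x\big[e^{\lambda\varsigma_k}\,b(T-\varsigma_k)\big]}{R_T(x)}\,\leq\,\frac{e^{\lambda T}\,\Q_x\big[b(T-\varsigma_1)\,1_{\varsigma_k-\varsigma_1\leq T}\big]}{R_T(x)}\,\leq\,e^{\lambda T}\,\Q_0[\varsigma_{k-1}\leq T]\,\EE_x[\xi_1^p]\,.
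\end{align*}
The factor $\Q_0[\varsigma_{k-1}\leq T]\leq e^T\Q_0[e^{-\varsigma_1}]^{k-1}$ decays geometrically. Integrating against $\mu$ and summing the $L^p$-norms finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmSigned}}\label{SubProofSigned}

We use the classical iteration behind the Khas'minskii and John-Nirenberg inequalities. Let $Z:=A^V-b\LL$ with $V\in\mathcal{V}_b$ and $b\in\R$, and let $\rho$ be either a constant time or one of the times $\eta_s$. Then
\begin{align}\label{Iterate}
\sup_x\Q_x\big[Z_\rho^*\geq a\big]\,\leq\,\tfrac12\qquad\Longrightarrow\qquad\sup_x\Q_x\big[Z^*_\rho\geq ka\big]\,\leq\,2^{-k}\quad\text{for all }k\in\mathbb{N}\,.
\end{align}
Indeed, if $\varsigma$ is the first time that $|Z|$ reaches $ka$, then $\rho\leq\varsigma+\rho\circ\theta_\varsigma$, and the strong Markov property gives the induction step. The next lemma will be used again in Section~\ref{SecFluct}.

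\begin{lemma}\label{LemSigned} For $Z$ as above, $s>0$, and $p\in[1,\infty)$, there is a $C=C(p,s)$ such that
$$\sup_x\|Z^*_{\eta_s}\|_{p,x}\,\leq\,C\,\Big(|m_V-b|+\sigma_V+\|\G_Vu_V\|_\infty^{1/2}\Big)\,.$$
\end{lemma}

\begin{proof} By~(\ref{Kac}),
\begin{align}\label{Second}
\Q_x\big[Z_\tau^2\big]\,=\,2\,\G u(x)\qquad\text{and}\qquad\Q_0\big[Z_{\eta_r}^2\big]\,=\,r^2(m-b)^2+r\sigma^2\,.
\end{align}
Take any $\beta>0$ with $\beta^2\geq4\|\G u\|_\infty+2s^2(m-b)^2+2s\sigma^2$. Then $\Q_x[Z^2_{\eta_r}]\leq\beta^2$ for all $x$ and all $r\leq s$. Let $\varsigma$ be the first time that $|Z|$ reaches $6\beta$. On $\{\varsigma\leq\eta_s\}$ we have $\eta_s=\varsigma+\eta_r\circ\theta_\varsigma$ with $r=s-\LL_\varsigma$. By Chebyshev's inequality, $|Z_{\eta_s}-Z_\varsigma|<2\beta$ then has conditional probability at least $\frac34$. Hence $\frac34\Q_x[\varsigma\leq\eta_s]\leq\Q_x[|Z_{\eta_s}|>4\beta]\leq\frac1{16}$. Apply~(\ref{Iterate}) with $a=6\beta$.
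\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSigned}] Since $\tau\leq\eta_1$, the upper bound follows from Proposition~\ref{PropReduce} and Lemma~\ref{LemSigned} with $b=s=1$.

For the lower bound, put $\beta:=\sup_x\err_{1,x}(V)$. Lemma~\ref{LemTail} gives $\Q_x[D^*_{T/2}]\leq C\beta$ for $x\in\D$. Stopping at the first entrance to $\D$ extends this to all $x$. Markov's inequality and~(\ref{Iterate}) improve it to $\sup_x\|D^*_{T/2}\|_{2,x}\leq C\beta$. Lemma~\ref{LemRestart} with $p=2$ then bounds $\Q_0[D_{\eta_1}^2]$ and $\sup_x\Q_x[D_\tau^2]$ by $C\beta^2$. By~(\ref{Second}), this is the desired inequality.
\end{proof}

\section{The convergence criteria}\label{SecCriteria}

\subsection{Proof of Theorem~\ref{ThmCriteria}}

\begin{proof} Part (i): For each fixed $a>0$, the functions $\chi_p(\cdot/a)$ and $\chi_p$ are comparable. Thus $N_p(V_n)\to0$ if and only if $\int\chi_p(u_n)d\kappa_n\to0$, and Theorem~\ref{ThmMain} applies.\vspace{.15cm}

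\noindent Part (ii): When the $u_n$ are uniformly bounded, $\int\chi_p(u_n)d\kappa_n$ is comparable to $\sigma_n^2$. Suppose that the three conditions hold. For $x\neq0$ we have $u_n(x)\leq m_n\sup_{0<|y|\leq\varepsilon_n}G(x,y)\to0$, while $u_n(0)=0$. By~(\ref{Kac}), which extends to $\mathcal{V}_+$ by truncation, and bounded convergence, $I_{p,\mu}(V_n)\to0$ for all $p$ and $\mu$. Part (i) gives the convergence.

Conversely, suppose that $\Xi_n\to0$ in $L^1(\PP_\mu)$ for every $\mu$. If $\limsup_n\|u_n\|_\infty=\infty$, choose $n_1<n_2<\cdots$ and points $x_j$ with $u_{n_j}(x_j)\geq2^j$. For $\mu=\sum_{j\geq1}2^{-j}\delta_{x_j}$ we would have $I_{1,\mu}(V_{n_j})\geq1$, contradicting (i). Hence the $u_n$ are eventually uniformly bounded, and (i) gives the other two conditions.\vspace{.15cm}

\noindent Part (iii): We proceed in three steps.\vspace{.1cm}

\noindent\textit{Step 1: If $(D^n)_t^*\to0$ in $\Q_\mu$-probability for one pair $(\mu,t)$ with $t>0$, then this holds for all pairs.} Put $h':=t/4$. The strong Markov property on the event $\{\tau\leq t/2\}$ shows that $(D^n)^*_{2h'}\to0$ in $\Q_0$-probability. Thus, for each $a>0$, the bounded functions $y\mapsto\Q_y[(D^n)^*_{h'}>a]$ tend to zero in $L^1(q_{h'}(0,y)dy)$. Since $q_{h'}(0,\cdot)>0$, they tend to zero in $L^1$ of every absolutely continuous probability measure. Hence $(D^n)^*_{h'}\circ\theta_s\to0$ in $\Q_x$-probability for every $x$ and every $s>0$.

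It remains to treat a short initial interval $[0,s]$. For $x=0$ this has been done. For $x\neq0$, on $\{\tau>s\}$ the process $D^n$ vanishes on $[0,s]$ for all large $n$, and $\Q_x[\tau\leq s]\to0$ as $s\searrow0$. Integrating in $x$ proves the claim.\vspace{.1cm}

\noindent\textit{Step 2: Reduction to Laplace exponents.} Put $\Psi_V(\alpha):=\nn[1-e^{-\alpha A^V_\zeta}]$, so that $\Q_0[\exp(-\alpha A^V_{\eta_s})]=e^{-s\Psi_V(\alpha)}$. By Step 1 and the equivalence of measures, $\Xi_n\to0$ in $\PP_\mu$-probability exactly when $A^n\to\LL$ locally uniformly in $\Q_0$-probability. Since $A^n$ and $\LL$ are nondecreasing and $\LL_{\eta_s}=s$, this holds exactly when $A^n_{\eta_s}\to s$ in probability for each $s$. Equivalently, $\Psi_n(\alpha)\to\alpha$ for each $\alpha>0$.\vspace{.1cm}

\noindent\textit{Step 3: Comparison with $M_\delta$.} We claim that for all $V\in\mathcal{V}_+$ and $\alpha,\delta>0$,
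\begin{align}\label{PsiM}
e^{-\alpha\delta}\,M_\delta(V)\,\leq\,\frac{\Psi_V(\alpha)}{\alpha}\,\leq\,M_{1/\alpha}(V)\,.
\end{align}
By monotone convergence we may assume that the kernels involved are bounded. If $0\leq V'\leq V$ and $\|u_{V'}\|_\infty\leq\delta$, then~(\ref{Palm}) and Jensen's inequality give
$$\Psi_V(\alpha)\,\geq\,\Psi_{V'}(\alpha)\,=\,\alpha\int\Q_y\big[e^{-\alpha A^{V'}_\tau}\big]\,\kappa_{V'}(dy)\,\geq\,\alpha\,e^{-\alpha\delta}\,m_{V'}\,.$$
For the upper bound, take $V'(y):=V(y)\,\Q_y[e^{-\alpha A^V_\tau}]$. By~(\ref{Palm}), $m_{V'}=\Psi_V(\alpha)/\alpha$ and $u_{V'}(x)=\frac1\alpha\Q_x[1-e^{-\alpha A_\tau^V}]\leq\frac1\alpha$. This proves~(\ref{PsiM}).

If $M_\delta(V_n)\to1$ for all $\delta$, let $n\to\infty$ and then $\delta\searrow0$ in~(\ref{PsiM}) to get $\Psi_n(\alpha)\to\alpha$. Conversely, if $\Psi_n(\alpha)\to\alpha$ for all $\alpha$, then the choice $\alpha=1/\delta$ gives $\liminf_nM_\delta(V_n)\geq1$. Letting $\alpha\searrow0$ gives $\limsup_nM_\delta(V_n)\leq1$.
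\end{proof}

\subsection{Proof of Corollary~\ref{CorLower}}

\begin{proof} By Proposition~\ref{PropFar} and Theorem~\ref{ThmMain}, we may assume that $V\in\mathcal{V}_+$ and $m\geq\frac12$. Choose $r_0\in(0,1)$ so that $\frac2\pi\int_{|x|\leq r}\psi^2\leq\frac r4$ for all $r\leq r_0$, and put $K:=2+\|V\|_\infty$. The annulus $E:=\{r_0/K<|x|\leq1\}$ then has $\kappa(E)\geq\frac14$. If $x,y\in E$ and $|y|\leq|x|$, then $\psi(x-y)\geq\psi(2x)\geq c\psi(x)$, and so $G(x,y)\geq c/\log K$. Thus $u\geq a_0:=c/\log K$ on $E$, where we can take $a_0\leq\frac14$. Any $a>0$ with $\int(u\wedge a)d\kappa\leq a^2$ satisfies $a_0\wedge a\leq4a^2$, and hence $a\geq\frac12\sqrt{a_0}$. Therefore $N_1(V)\geq\frac12\sqrt{a_0}$.
\end{proof}

\section{Fluctuations for rescaled kernels}\label{SecFluct}

We index the kernel in~(\ref{DefLPhi}) by $\ell:=\log\frac1\varepsilon$, and write $A^\ell$, $D^\ell$, $Y^\ell$, $m_\ell$, $u_\ell$, $\sigma_\ell$ for the associated objects. The parameter $\ell$ is always large, and constants may also depend on $\Phi$ and on the fixed parameters $s,\delta$ below. The approach through sums over excursions is classical; compare Kasahara and Kotani~\cite{KK}. The deterministic input is the following lemma, proved in Section~\ref{SubLemMoll}.

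\begin{lemma}\label{LemMoll} For all sufficiently large $\ell\leq\ell'$, the following hold.
\begin{enumerate}[(i)]
\item $|m_\ell-1|+\|u_\ell\|_\infty\leq C\ell^{-1}$ and $|\sigma_\ell^2-\ell^{-1}|\leq C\ell^{-2}$.
\item $|m_{\ell'}-m_\ell|\leq C(\ell'-\ell)\ell^{-1}$ and $\sup_{\D}|u_{\ell'}-u_\ell|\leq C(\ell'-\ell)\ell^{-2}$.
\end{enumerate}
\end{lemma}

Together with~(\ref{Kac}), part (i) implies that
\begin{align}\label{EllMoments}
\Q_\mu\big[A^\ell_\tau\big]\,\leq\,C\ell^{-1}\,,\qquad\nn\big[(A^\ell_\zeta)^3\big]\,\leq\,C\ell^{-2}\,,\qquad\nn\big[(A_\zeta^\ell)^4\big]\,\leq\,C\ell^{-3}\,.
\end{align}

\subsection{Proof of (i) and (ii) of Theorem~\ref{ThmAsymp}}

\begin{proof} Part (i): Under $\Q_\mu$, the centered L\'evy process $\sqrt\ell\,Y^\ell$ has variance $1+o(1)$ at time one, and its L\'evy measure has third moment $O(\ell^{-1/2})$. Its characteristic exponent therefore converges to that of $B$. For L\'evy processes, this implies convergence in law in the Skorokhod topology~\cite[Ch.\ 15]{Kallenberg}. The third moment bound also shows that its largest jump on any bounded interval vanishes in probability.

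To see that the limit is independent of $X$, let $\mathscr{G}_\delta$ be generated by $X_{\cdot\wedge\tau}$ and the points $(s,e_s)$ with $\zeta(e_s)>\delta$. Removing the jumps due to these excursions from $Y^\ell$ leaves a process independent of $\mathscr{G}_\delta$. On a bounded interval the number of these excursions is finite and does not depend on $\ell$, so the change to $\sqrt\ell\,Y^\ell$ vanishes in probability. Hence
$$\Q_\mu\big[\xi\,H(\sqrt\ell\,Y^\ell)\big]\ \longrightarrow\ \Q_\mu[\xi]\,\mathbb{E}\big[H(B)\big]$$
for every bounded Lipschitz functional $H$ and every integrable $\mathscr{G}_\delta$-measurable $\xi$. As $\delta\searrow0$, these $\sigma$-algebras increase and generate the whole path, so the limit holds for all $\xi\in L^1(\Q_\mu)$. By~(\ref{Density}), $\sqrt\ell\,Y^\ell$ converges stably under $\PP_\mu$ to an independent Brownian motion.

Finally,~(\ref{Levy}) and the monotonicity of $D^\ell$ during excursions give
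$$\sup_{t\leq T}\big|D^\ell_t-Y^\ell_{\LL_t}\big|\,\leq\,A^\ell_\tau+|m_\ell-1|\,\LL_T+\sup_{s\leq\LL_T}\big(Y^\ell_s-Y^\ell_{s-}\big)\,.$$
The right side is $o(\ell^{-1/2})$ in probability. The claim follows on composing with $\LL$, since $B$ is continuous.\vspace{.15cm}

\noindent Part (ii): By Theorem~\ref{ThmSigned} and Lemma~\ref{LemMoll}, $\sqrt\ell\,(D^\ell)_T^*$ is bounded in every $L^p(\PP_\mu)$. Its moments thus converge to those of $B^*_{\LL_T}$, which has the law of $\sqrt{\LL_T}\,B_1^*$. The case $p=1$ uses the classical value $\mathbb{E}[B_1^*]=\sqrt{\pi/2}$.
\end{proof}

\subsection{Proof of (iii) of Theorem~\ref{ThmAsymp}}

\begin{proof} Put $a(\ell):=(2\ell^{-1}\log\log\ell)^{1/2}$. Since $\eta_s\leq T\leq\eta_{s'}$ whenever $s<\LL_T<s'$, it suffices to prove for each rational $s>0$ that
\begin{align}\label{LILs}
\limsup_{\ell\to\infty}\,\frac{(D^\ell)^*_{\eta_s}}{a(\ell)}\,=\,\sqrt s\qquad\Q_\mu\text{ almost surely}.
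\end{align}
Fix $\delta\in(0,1)$. Both sequences $\{\ell_k\}$ used below satisfy $\sum_k\ell_k^{-1/2}<\infty$. By~(\ref{EllMoments}) and the Borel-Cantelli lemma, $A_\tau^{\ell_k}\leq\ell_k^{-1/2}$ eventually. Along these sequences, the terms $A_\tau$ and $(m-1)s$ in~(\ref{Levy}) are therefore $o(a(\ell_k))$.\vspace{.15cm}

\noindent\textit{The upper bound.} Let $\ell_k:=\exp(k^{1-\delta})$. By~(\ref{Kac}), for $|\alpha|\,\|u_\ell\|_\infty<1$,
$$\log\Q_\mu\big[e^{\alpha Y_s^\ell}\big]\,=\,s\,\nn\big[e^{\alpha A^\ell_\zeta}-1-\alpha A^\ell_\zeta\big]\,\leq\,\frac{s\,\sigma_\ell^2\,\alpha^2}{2(1-|\alpha|\,\|u_\ell\|_\infty)}\,.$$
Doob's inequality then gives the Bernstein bound
$$\Q_\mu\big[(Y^\ell)_s^*>y\big]\,\leq\,2\exp\Big\{-\frac{y^2}{2(s\sigma_\ell^2+y\|u_\ell\|_\infty)}\Big\}\,.$$
For $\ell=\ell_k$ and $y=\sqrt s\,a(\ell_k)/(1-\delta)$, the right side is $k^{-1/(1-\delta)+o(1)}$, which is summable. By~(\ref{SupLevy}), the limit superior in~(\ref{LILs}) along $\{\ell_k\}$ is at most $\sqrt s/(1-\delta)$.

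To interpolate, write $A^{\ell'}-A^\ell=A^W$ for $\ell\leq\ell'$. Lemma~\ref{LemMoll} gives $|m_W|\leq C\big(1\wedge(\ell'-\ell)\big)/\ell$, as well as
$$\sigma_W^2+\|\G_Wu_W\|_\infty\,\leq\,\big(2m_\ell+2m_{\ell'}+\|u_\ell\|_\infty+\|u_{\ell'}\|_\infty\big)\,\sup_{\D}|u_W|\,\leq\,C\,\frac{\ell'-\ell}{\ell^2}\,.$$
Lemma~\ref{LemSigned} with $b=0$ yields $\|(A^{\ell'}-A^\ell)^*_{\eta_s}\|_{p,\mu}\leq C(\ell'-\ell)^{1/2}/\ell$. By the assumption on $\Phi$ and dominated convergence, $\ell\mapsto A^\ell$ is left-continuous in the uniform norm on $[0,\eta_s]$. A supremum over $[\ell_k,\ell_{k+1}]$ may thus be restricted to the dyadic subdivision points of this interval. For $p>2$, chaining gives
$$\Big\|\sup_{\ell_k\leq\ell\leq\ell_{k+1}}(A^\ell-A^{\ell_k})^*_{\eta_s}\Big\|_{p,\mu}\,\leq\,C\sum_{j\geq0}2^{\frac jp-\frac j2}\,\frac{(\ell_{k+1}-\ell_k)^{1/2}}{\ell_k}\,\leq\,C\,k^{-\frac\delta2}\,\ell_k^{-\frac12}\,.$$
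Taking $p>2/\delta$, we find that this supremum is eventually at most $\ell_k^{-1/2}$. Since $a(\ell_{k+1})\sim a(\ell_k)$ and $\delta$ is arbitrary, the upper bound follows.\vspace{.15cm}

\noindent\textit{The lower bound.} Now let $\ell_k:=\exp(k^{1+\delta})$ and $\varepsilon_k:=e^{-\ell_k}$. The sets of excursions $E_k:=\{\varepsilon_k^4<\zeta\leq\varepsilon_{k-1}^4\}$ are disjoint. Write $Y_s^{\ell_k}=U_k+U_k'$, where $U_k$ and $U_k'$ are the compensated sums over $E_k$ and $E_k^c$. The variables $U_k$ are independent.

We use $A^{\ell_k}_\zeta\leq C\varepsilon_k^{-2}\zeta$ for the short excursions and the Cauchy-Schwarz inequality for the long ones. By Lemma~\ref{LemNorm} and~(\ref{EllMoments}),
$$\operatorname{Var}U_k'\,\leq\,C\varepsilon_k^{-4}\,\nn\big[\zeta^2\,1_{\zeta\leq\varepsilon_k^4}\big]+C\ell_k^{-\frac32}\,\nn\big[\zeta>\varepsilon_{k-1}^4\big]^{\frac12}\,\leq\,C\varepsilon_k^4+\frac{C}{\ell_k}\Big(\frac{\ell_{k-1}}{\ell_k}\Big)^{\frac12}\,.$$
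Thus $\sum_k\ell_k\operatorname{Var}U_k'<\infty$. It follows that $|U'_k|\leq\ell_k^{-1/2}$ eventually, and that $\operatorname{Var}U_k\sim s/\ell_k$.

Apply the Berry-Esseen theorem to the increments of the compensated sum $U_k$ over $N$ equal subintervals of $[0,s]$, and let $N\to\infty$. The distribution function of $U_k$ is then seen to differ from the centered normal one of the same variance by at most $C\,\nn[(A_\zeta^{\ell_k})^3](\operatorname{Var}U_k)^{-3/2}\leq C\ell_k^{-1/2}$. Hence
$$\Q_\mu\big[U_k>(1-\delta)\sqrt s\,a(\ell_k)\big]\,\geq\,k^{-(1-\delta)^2(1+\delta)+o(1)}-C\ell_k^{-1/2}\,.$$
These probabilities have infinite sum. The second Borel-Cantelli lemma and~(\ref{Levy}) show that the limit superior in~(\ref{LILs}) is at least $(1-\delta)\sqrt s$.
\end{proof}

\section{Hausdorff measure of the zero set}\label{SecHaus}

We prove Theorem~\ref{ThmHausdorff} under $\Q_\mu$. The general scheme, a density estimate for the lower bound and a cover by good and bad intervals for the upper bound, goes back to Taylor and Wendel~\cite{TW} and Fristedt and Pruitt~\cite{FP}. We use nested intervals in the local time scale, so that the cover loses no constant factor.

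Put $y(r):=\nn[\zeta>r]=\log\frac1r+O(1)$. The points $\big(s,y(\zeta(e_s))\big)$ form a Poisson process $\mathcal{P}$ of unit intensity in the quadrant $(0,\infty)^2$. An excursion lasts longer than $r$ exactly when its point has height less than $y(r)$. Note that $\phi(r)\sim\log\log y(r)/y(r)$ as $r\searrow0$.

\subsection{The lower bound}

Let $\vartheta$ be the measure $d\LL$, which is the image of Lebesgue measure under $\eta$. Fix $s>0$ and $\rho>1$. The mass $\vartheta([\eta_s-r,\eta_s+r])$ is at most the length of the largest local time interval around $s$ that contains no excursion longer than $r$. This length is stochastically dominated by a sum of two independent exponential variables of rate $y(r)$. If $y(r_k)=\rho^k$, then
$$\Q_\mu\Big[\vartheta\big([\eta_s-r_k,\eta_s+r_k]\big)>\rho\,\phi(r_k)\Big]\,\leq\,(1+z_k)\,e^{-z_k}\,,\qquad z_k\,:=\,\rho\,\phi(r_k)\,y(r_k)\,\sim\,\rho\log k\,.$$
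These probabilities are summable, and $\phi(r_k)/\phi(r_{k+1})\to\rho$. Letting $\rho\searrow1$ and applying Fubini's theorem, we find that almost surely
$$\limsup_{r\searrow0}\,\frac{\vartheta([t'-r,t'+r])}{\phi(r)}\,\leq\,1\qquad\text{for $\vartheta$-almost every }t'\,.$$
Given $t\geq0$ and $\rho>1$, let $S_\delta$ be the set of $t'\in\mathscr{O}\cap[0,t]$ at which this ratio is at most $\rho$ for all $r\leq\delta$. Any cover of $\mathscr{O}\cap[0,t]$ by sets of diameters $d_j\leq\delta$ satisfies $\rho\sum_j\phi(d_j)\geq\vartheta(S_\delta)$. Since $\vartheta(S_\delta)\nearrow\LL_t$ as $\delta\searrow0$, we conclude that $\mathcal{H}^\phi(\mathscr{O}\cap[0,t])\geq\LL_t$ for all $t$.

\subsection{The upper bound}

Since $t\leq\eta_s$ whenever $\LL_t<s$, it suffices to show that $\mathcal{H}^\phi(\mathscr{O}\cap[0,\eta_s])\leq s$ almost surely for each rational $s>0$. Fix $\delta\in(0,1)$, and now define
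$$y_k\,:=\,k^{3k}\,,\qquad r_k\,:=\,y^{-1}(y_k)\,,\qquad t_k\,:=\,(1-\delta)\,\frac{\log k}{y_k}\,.$$
Remove from $(0,s+\delta)$ the local times of the excursions longer than $r_k$, and call the remaining components \textit{$k$-gaps}. Each $(k+1)$-gap lies in a $k$-gap. To a gap $(a,b)$ we associate the time interval $[\eta_a,\eta_{b-}]$. For each $k$, the intervals associated with the $k$-gaps having $a\leq s$ cover $\mathscr{O}\cap[0,\eta_s]$.

The intervals associated with all the $k$-gaps have expected total length $(s+\delta)\,\nn[\zeta1_{\zeta\leq r_k}]\leq(s+\delta)r_k$. By the Borel-Cantelli lemma, almost surely for large $k$, each of them has length at most $k^2r_k$. Each then contributes at most
$$\phi(k^2r_k)\,\sim\,\frac{t_k}{1-\delta}$$
to the cost of a cover.

Call a $k$-gap \textit{good} if its length is at least $t_k$. Given a large $n$, select the good gaps that are maximal under inclusion among the levels $k\in[n,2n]$, counting each interval once. The selected gaps are disjoint, so their total cost is at most $(1+o(1))(s+\delta)/(1-\delta)$. Call a $2n$-gap $(a,b)$ \textit{bad} if $a\leq s$ and it lies in no selected gap. The intervals associated with the selected gaps and the bad gaps cover $\mathscr{O}\cap[0,\eta_s]$.

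Suppose that $t_n<\delta$ and that $(a,b)$ is bad. For every $k\in[n,2n]$, the rectangle $(a,a+t_k)\times(0,y_k)$ must contain a point of $\mathcal{P}$, since otherwise the $k$-gap containing $(a,b)$ would be good. For a fixed $a$, let $\pi_n$ be the probability that all these rectangles are occupied. The smaller rectangles $(a+t_{k+1},a+t_k)\times(0,y_k)$ are disjoint, so
$$\pi_n\,\leq\,\prod_{k=n}^{2n}\big(1-e^{-t_ky_k}\big)+\sum_{k=n}^{2n}t_{k+1}y_k\,\leq\,\exp\Big\{-\sum_{k=n}^{2n}k^{\delta-1}\Big\}+\sum_{k\geq n}\frac{\log(k+1)}{(k+1)^3}\,=\,O\Big(\frac1n\Big)\,.$$
The left endpoint of a bad gap is either $0$ or the first coordinate of a point of $\mathcal{P}$ in $(0,s]\times(0,y_{2n})$. By Mecke's formula, the expected number of bad gaps is at most $(1+sy_{2n})\pi_n$. Multiplying by $\phi(4n^2r_{2n})$ gives $O(n^{-1}\log n)$. By Fatou's lemma, the cost of the bad gaps almost surely tends to zero along a subsequence. Hence $\mathcal{H}^\phi(\mathscr{O}\cap[0,\eta_s])\leq(s+\delta)/(1-\delta)$. Letting $\delta\searrow0$ completes the proof of Theorem~\ref{ThmHausdorff}.\qed

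\section{Proofs of the auxiliary lemmas}\label{SecLemmas}

\subsection{Proof of Lemma~\ref{LemKernel}}\label{SubLemKernel}

\begin{proof} By symmetry, we may assume that $|y|\leq2$. Since $\psi$ is bounded below on compact sets and decays only exponentially, $g_t(x-y)\leq C\psi(x)\psi(y)$. We also have
$$\sup_{t/3\leq r\leq t}g_r(x)\,\leq\,C\,\psi(x)\qquad\text{and}\qquad\int_0^tg_r(x)\,dr\,\leq\,\frac{e^{\lambda t}}{\pi}\,\psi(x)\,.$$
The function $\nu'(\lambda\,\cdot)$ is bounded on $[t/3,t]$ and integrable on $(0,t)$. In the double integral in~(\ref{Deff}), one of the three times $r$, $s-r$, $t-s$ is at least $t/3$. Bound the corresponding factor by its supremum and integrate the other two. This gives $f_t(x,y)\leq C\psi(x)\psi(y)$, and hence $q_t(x,y)\leq C\psi^2(y)$.

By (d), $\nu'$ is bounded below by a positive constant on $(0,\lambda t]$. Also, $\int_0^tg_r(y)dr\geq c\psi(y)$ for $|y|\leq2$, since both sides are positive and have a logarithmic singularity at the origin. Thus~(\ref{Defq}) gives $q_t(0,y)\geq c\psi^2(y)$.
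\end{proof}

\subsection{Proof of Lemma~\ref{LemNorm}}\label{SubLemNorm}

\begin{proof} Start with any normalization of $\LL$. Since $\mathscr{O}$ is Lebesgue null, $\eta$ has no drift, and its Laplace exponent is $\Lambda(\alpha)=\nn[1-e^{-\alpha\zeta}]$. For $\alpha\geq0$, define a measure $n_\alpha$ on $\R^2$ by $n_\alpha(f):=\nn\big[\int_0^\zeta e^{-\alpha t}f(X_t)dt\big]$. For $\alpha>0$ and $f\geq0$, the compensation formula gives the first equality below, while~(\ref{Defq}) and (d) give the second:
$$\frac{n_\alpha(f)}{\Lambda(\alpha)}\,=\,\Q_0\Big[\int_0^\infty e^{-\alpha t}f(X_t)\,dt\Big]\,=\,\frac{1}{\log(1+\alpha/\lambda)}\,\frac2\pi\int\psi\,\psi_\alpha\,f\,dy\,.$$
Thus $n_\alpha$ has density $k(\alpha)\frac2\pi\psi\psi_\alpha$, where $k(\alpha):=\Lambda(\alpha)/\log(1+\alpha/\lambda)$.

By~(\ref{Killed}), the killed process has resolvent density $\frac{\psi_\alpha(x-y)\psi(y)}{\pi\psi(x)}$. For $0\leq\alpha<\beta$, the Markov property under $\nn$ therefore gives
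\begin{align*}
n_\alpha(dy)\,&=\,n_\beta(dy)+(\beta-\alpha)\Big(\int\frac{\psi_\alpha(x-y)\,\psi(y)}{\pi\,\psi(x)}\,n_\beta(dx)\Big)dy\\
&=\,k(\beta)\,\frac2\pi\,\psi(y)\Big(\psi_\beta+\frac{\beta-\alpha}{\pi}\,\psi_\beta*\psi_\alpha\Big)(y)\,dy\,=\,k(\beta)\,\frac2\pi\,\psi(y)\,\psi_\alpha(y)\,dy\,.
\end{align*}
The last step is the resolvent identity for Brownian motion. Hence $k$ is constant, and we normalize $\LL$ so that $k=1$. Then $\Lambda(\alpha)=\log(1+\alpha/\lambda)$, whose L\'evy measure is $t^{-1}e^{-\lambda t}dt$. The case $\alpha=0$ of the last display gives $\nn[A_\zeta^V]=m_V$.
\end{proof}

\subsection{Proof of Lemma~\ref{LemPoisson}}\label{SubLemPoisson}

\begin{proof} Let $\Pi$ be the L\'evy measure of $Y$. The case $\Pi=0$ is trivial. Otherwise, we rescale $V$ so that
$$\int\widehat\chi_p\,d\Pi\,=\,\int_{a\leq1}a^2\,\Pi(da)+\int_{a>1}a^p\,\Pi(da)\,=\,1\,.$$
Let $\Sigma_1$ and $\Sigma_2$ be the sums over $[0,1]$ of the squared jumps of size at most one and greater than one, respectively. By the Burkholder-Davis-Gundy inequality, it suffices to show that $\Q_0[(\Sigma_1+\Sigma_2)^{p/2}]\asymp1$.

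The exponential formula gives $\Q_0[e^{\Sigma_1}]\leq e^{e-1}$. The number $\mathcal{N}$ of large jumps is Poisson with mean $\beta\leq1$, so $\Q_0[\mathcal{N}^p]\leq C\beta$. Since $\Sigma_2^{1/2}$ is at most the sum of the large jumps, for $\beta>0$ we have $\Q_0[\Sigma_2^{p/2}]\leq\Q_0[\mathcal{N}^p]\,\beta^{-1}\int_{a>1}a^p\,\Pi(da)\leq C$. This proves the upper bound.

If $\int_{a\leq1}a^2\,\Pi(da)\geq\frac12$, then $\Q_0[\Sigma_1]\geq\frac12$ and $\Q_0[\Sigma_1^2]\leq2$. The Paley-Zygmund inequality gives $\Q_0[\Sigma_1\geq\frac14]\geq\frac1{32}$. Otherwise, restricting to $\{\mathcal{N}=1\}$ gives $\Q_0[\Sigma_2^{p/2}]\geq e^{-\beta}\int_{a>1}a^p\,\Pi(da)\geq\frac{1}{2e}$.
\end{proof}

\subsection{Proof of Lemma~\ref{LemMoll}}\label{SubLemMoll}

\begin{proof} Suppose that $\Phi(z)=0$ for $|z|>b$, and take $\varepsilon=e^{-\ell}\leq\frac1{2b}$. The definitions give
\begin{align*}
m_\ell\,&=\,\frac1{\ell^2}\int\psi^2(\varepsilon z)\,\Phi(z)\,dz\,,&\sigma_\ell^2\,&=\,\frac1{\ell^4}\iint\psi\big(\varepsilon(z-z')\big)\,\psi(\varepsilon z)\,\psi(\varepsilon z')\,\Phi(z)\,\Phi(z')\,dz\,dz'\,,\\
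u_\ell(x)\,&=\,\frac{J_\ell(x)}{2\ell^2\,\psi(x)}\,,&J_\ell(x)\,&:=\,\int\psi(x-\varepsilon z)\,\psi(\varepsilon z)\,\Phi(z)\,dz\,.
\end{align*}

\noindent Part (i): Uniformly for $|z|\leq2b$, we have $\psi(\varepsilon z)=\ell+O\big(1+\big|\log|z|\big|\big)$. This yields the estimates for $m_\ell$ and $\sigma_\ell^2$. Bounding $\Phi$ by a multiple of $1_{|z|\leq b}$ and applying~(\ref{Circle}) gives $J_\ell\leq C\ell\,\psi$. Hence $\|u_\ell\|_\infty\leq C/\ell$.\vspace{.15cm}

\noindent Part (ii): The inequality $aK_1(a)\leq1$ gives $|\nabla\psi(y)|\leq1/|y|$. Thus $|\partial_\ell\psi(\varepsilon z)|\leq1$, and $|\partial_\ell m_\ell|\leq C/\ell$. Now fix $x$ with $0<|x|\leq1$. For $|z|\leq b$ off the line through $0$ and $x$,
$$\Big|\partial_\ell\big[\psi(x-\varepsilon z)\,\psi(\varepsilon z)\big]\Big|\,\leq\,\psi(x-\varepsilon z)+\frac{\varepsilon|z|\,\psi(\varepsilon z)}{|x-\varepsilon z|}\,\leq\,\psi(x-\varepsilon z)+\frac{C\ell}{|x/\varepsilon-z|}\,.$$
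By~(\ref{Circle}), the integral of the right side over $|z|\leq b$ is at most $C\psi(x)+C\ell\min(1,\varepsilon/|x|)$. Put $j:=\log\frac1{|x|}\ge0$. If $j\leq\ell$, then $\ell\leq(1+j)(1+\ell-j)\leq(1+j)e^{\ell-j}$. Whether or not $j\le \ell$, we therefore have
$$\ell\,\min\Big(1,\frac{\varepsilon}{|x|}\Big)\,\leq\,1+j\,\leq\,C\,\psi(x)\,.$$
So $\ell\mapsto J_\ell(x)/\psi(x)$ is Lipschitz, uniformly in $x\in\D\setminus\{0\}$. Since it is also bounded by $C\ell$, we get $|\partial_\ell u_\ell(x)|\leq C\ell^{-2}$ for almost every $\ell$. Integrating from $\ell$ to $\ell'$ finishes the proof.
\end{proof}

\end{document}
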